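\documentclass[11pt,leqno]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\RR}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\cB}{\mathcal B}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cG}{\mathcal G}
\newcommand{\cI}{\mathcal I}
\newcommand{\cL}{\mathcal L}
\newcommand{\cN}{\mathcal N}
\newcommand{\cR}{\mathcal R}
\newcommand{\cW}{\mathcal W}
\newcommand{\bW}{\bar W}
\newcommand{\hW}{\hat W}
\newcommand{\tZ}{\tilde Z}
\newcommand{\diag}{\operatorname{diag}}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{cor}[theo]{Corollary}
\newtheorem{lem}[theo]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{rems}[theo]{Remarks}
\numberwithin{equation}{section}

\title{\bf Separation of noncharacteristic boundary layers in the small-viscosity limit}
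\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove the small-viscosity limit for a one-dimensional inflow problem through and beyond the time at which a large-amplitude boundary layer reaches the standing-shock limit, where the classical layer expansion breaks down. We assume that the limiting Lax $1$-shock is spectrally stable and that the stability index of Serre and Zumbrun is positive. The layer then leaves the wall as a shock of full strength. The viscous solutions are described uniformly, layer included, by an obstacle problem for the shock front. The viscosity is of physical, degenerate type, and the inviscid solution need only be Lipschitz behind the front. The hypotheses hold for barotropic gases at every shock strength. For ideal gases with $1<\gamma\le2$ the index is positive at all Mach and Prandtl numbers.
\end{abstract}

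\tableofcontents

\section{Introduction}

Consider the inflow problem
\begin{equation}\label{sys}
U(W)_t+F(W)_x=\eps\,(B(W)W_x)_x,\quad x>0,\qquad W(0,t)=W_-,
\end{equation}
for a hyperbolic--parabolic system of conservation laws. As $\eps\to0$, solutions are expected to consist of an inviscid solution and a boundary layer of width $\eps$. This has been proved for small layers \cite{GG}, and for large ones so long as they stay in a compact family of Evans stable profiles \cite{GR,MZ,GMWZ2}. There is a parallel theory for shocks away from the boundary \cite{GX,R1,GMWZ1}.

The family of boundary layers, however, is not compact. If $W_-$ is the upstream state of a standing shock, it contains layers made of a shock profile at an arbitrarily large distance $\eps X$ from the wall. The spectrum in this \emph{standing-shock limit} $X\to\infty$ was analyzed in \cite{SZ,CHNZ} and, for general systems, by Zumbrun \cite{Z}. One eigenvalue tends to zero, and for a Lax $1$-shock the side from which it does so is decided by the sign of a ratio $c$ of two determinants.

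An ordinary smooth wave arriving from the interior can drive the layer to $X=\infty$ in finite time. In gas dynamics this is the moment at which a falling back pressure lets a supersonic jet enter the domain. Neither theory applies at that moment. The boundary layer has no limiting profile and no uniform stability estimate, and the shock that ought to replace it is not separated from the wall.

In this paper we prove that for $c>0$ the small-viscosity limit continues through this event, which we call \emph{separation}, and we identify the limit. Thus the spectral criterion of \cite{SZ,Z} governs a nonlinear transition between the two classical theories.

\subsection{Equations and assumptions}

Write $W=(W^1,W^2)\in\RR^{n-r}\times\RR^r$. We assume the following on an open set $\mathcal U$ of states. The structure is that of continuum mechanics in mass coordinates attached to a wall with mass flux $m$; see Section \ref{gas}.

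\medskip
(H0) $U,F,B$ are smooth and $dU$ is invertible. Moreover $U^1=W^1$, $F^1=mW^1-JW^2$ and $B=\diag(0,B^{22})$, where $m>0$ and $J$ is a constant matrix of rank $n-r$.

\medskip\noindent
The system can then be written
\begin{equation}\label{quasi}
W_t+A(W)W_x=\eps\cB(W)W_{xx}+\eps G(W)[W_x,W^2_x],
\end{equation}
with $\cB=\diag(0,b)$, $G$ bilinear and $G^1=0$. The first block row of $A$ is $(mI,-J)$.

\medskip
(H1) There is a smooth symmetric $S=\diag(S^1,S^2)>0$ such that $SA$ is symmetric and $S^2b$ is symmetric positive definite.

\medskip
(H2) $A$ has simple eigenvalues $a_1<\dots<a_n$. We denote dual bases of left and right eigenvectors by $\ell_k,r_k$.

\medskip
(H3) For $\eps=1$ there is a standing profile $\hW(y)$ from $W_-$ to a state $W_+$, with $a_1(W_-)>0$ and $a_1(W_+)<0<a_2(W_+)$.

\medskip\noindent
The profile equation linearized at $W_\pm$ has matrix $M_\pm=b^{-1}(A^{22}+m^{-1}A^{21}J)(W_\pm)$. We shall see that $M_-$ has positive eigenvalues. Let $\omega$ be the least of them.

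\medskip
(H4) $e^{-\omega y}\hW'(y)\to\omega\sigma\ne0$ as $y\to-\infty$.

\subsection{The Evans condition and the stability index}

Let $L$ be the linearization of \eqref{quasi} about $\hW$ on the whole line, with $\eps=1$, and let $D(\lambda)$ be its Evans function \cite{MaZ}. Spectral stability of the shock means
\begin{equation}\tag{D}
D(\lambda)\ne0\ \text{ for }\Re\lambda\ge0,\ \lambda\ne0,\qquad D'(0)\ne0 .
\end{equation}
Put $[U]=U(W_+)-U(W_-)$ and $\ell=\ell_1(W_+)\,dU(W_+)^{-1}$. For a transversal profile, $D'(0)\neq0$ is equivalent to $\ell[U]\ne0$ \cite{MaZ}. Define
\begin{equation}\label{c}
c:=\frac{\ell\,dF(W_-)\sigma}{\ell\,[U]} .
\end{equation}
Up to a positive factor this is the ratio of the determinants in \cite[\S1.3.2]{Z}. Under (D), the layers with large $X$ are spectrally stable if $c>0$ and unstable if $c<0$ \cite{SZ,Z}.

\subsection{Main results}

\subsubsection{The limiting problem}

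For $(q,s)$ near $(W_-,0)$ there is a profile $\hW(y;q,s)$ of speed $s$ from $q$ to a state $\Gamma(q,s)$. For small $\eta=e^{-\omega X}>0$ there is a unique $q_\eta$ near $W_-$ with $\hW(-X;q_\eta,0)=W_-$, so that $\hW(x/\eps-X;q_\eta,0)$ is a boundary layer for \eqref{sys}. See Section \ref{profiles}. Set $q_0=W_-$ and $\cG(\eta,s)=\Gamma(q_\eta,s)$.

We seek an inviscid solution $W^0$ equal to $W_-$ for $0<x<\psi(t)$ and to $Z(x-\psi(t),t)$ for $x>\psi(t)$. With $s=\psi'$, the conditions are
\begin{equation}\label{obstacle}
\begin{gathered}
Z_t+(A(Z)-s)Z_y=0\quad(y>0),\qquad Z(0,t)=\cG(\eta(t),s(t)),\\
\psi\ge0,\qquad\eta\ge0,\qquad\psi\,\eta=0 .
\end{gathered}
\end{equation}
While $\eta>0$ this is the usual residual boundary condition. While $\psi>0$ it is the Rankine--Hugoniot condition. The wall acts as an obstacle for the front, and $\eta$ measures its reaction.

\begin{defi}
A solution of \eqref{obstacle} on $[0,T]$ is \emph{separating} at $t_*\in(0,T)$ if:
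\begin{enumerate}
\item[(i)] $Z,\eta,s$ are Lipschitz and $Z_y\in L^\infty_tL^2_y$;
\item[(ii)] $\eta>0$ on $[0,t_*)$ and $\psi>0$ on $(t_*,T]$;
\item[(iii)] near $t_*$, $\eta$ is nonincreasing and $s\ge0$.
\end{enumerate}
\end{defi}

Whenever a classical solution reaches the standing-shock limit transversally, it can be continued in this way.

\begin{prop}\label{continue}
Assume (H0)--(H4), (D) and $c>0$. Let $Z$ be a $C^1$ solution of \eqref{obstacle} on $[0,t_*]$ with $\psi=0$. Suppose that it has values in a compact subset of $\mathcal U$, that $Z_y\in L^\infty\cap L^\infty_tL^2_y$, that $\eta>0$ on $[0,t_*)$, and that $\eta(t_*)=0>\eta'(t_*)$. Then it extends to a separating solution, with $\psi(t)$ comparable to $(t-t_*)^2$ for $t>t_*$.
\end{prop}

\subsubsection{Convergence}

To a separating solution we associate the composite wave
\[
\cW^\eps(y,t):=\hW\big(y/\eps;q_{\eta(t)},s(t)\big)+\mathbf 1_{y>0}\big(Z(y,t)-Z(0,t)\big),
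\]
and we put $X_0=\omega^{-1}\log(1/\eta(0))$.

\begin{theo}\label{main}
Assume (H0)--(H4), (D) and $c>0$. For each compact $\mathcal K\subset\mathcal U$ there is $\delta>0$ with the following property. Let $(\psi,\eta,Z)$ be a separating solution on $[0,T]$ with values in $\mathcal K$ and $|s|+\eta\le\delta$. Take initial data
\[
W^\eps(x,0)=\cW^\eps(x-\eps X_0,0)+V_0^\eps(x/\eps),\qquad V_0^\eps\to0\ \text{ in }H^1_0(\RR_+).
\]
Then for small $\eps$ the solution $W^\eps$ of \eqref{sys} exists on $[0,T]$, and there are $C^1$ curves $\psi^\eps>0$ such that
\begin{equation}\label{conv}
\sup_{x>0,\ t\le T}\big|W^\eps(x,t)-\cW^\eps(x-\psi^\eps(t),t)\big|\to0,\qquad
\sup_{t\le T}|\psi^\eps-\psi|=o(\eps^{1/2}).
\end{equation}
In particular $W^\eps\to W^0$ in $L^p_{loc}$ for $p<\infty$, and uniformly away from the wall and the front.
\end{theo}

The limits \eqref{conv} determine $\psi^\eps$ up to $o(\eps)$. For a nondegenerate separation we can follow the thickness of the layer up to the critical time.

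\begin{theo}\label{thick}
Suppose in addition that $\eta'$ is bounded above by a negative constant just before $t_*$, that $Z_{yy}\in L^2(\RR_+\times(0,t_*))$, and that $\|V_0^\eps\|_{H^1}=O(\eps^{1/4})$. Then, uniformly on $[0,t_*]$,
\[
\psi^\eps(t)=\frac\eps\omega\log\frac1{\max\{\eta(t),\eps^{1/2}\}}+O(\eps).
\]
Thus the layer separates at thickness $(2\omega)^{-1}\eps\log(1/\eps)+O(\eps)$.
\end{theo}

\begin{rems}
1. There is no restriction on the strength of the shock, on $T$, or on the Lipschitz norm of $Z$. The condition $|s|+\eta\le\delta$ says only that the front is near the standing-shock limit. It always holds close to $t_*$.

2. Low regularity is intrinsic to the problem. The boundary curve in \eqref{obstacle} generally has a corner at $\eta=s=0$, so separation emits kinks into $Z$.
\end{rems}

\subsubsection{Gas dynamics}

\begin{cor}\label{gascor}
Theorems \ref{main} and \ref{thick} apply to the compressible Navier--Stokes equations in the following cases.
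\begin{enumerate}
\item[(a)] Barotropic gases with $p'(v)<0<p''(v)$ and any smooth positive viscosity, at every shock strength.
\item[(b)] Ideal polytropic gases with $1<\gamma\le2$ and any smooth positive viscosity and heat conductivity, whenever the shock satisfies (D).
\end{enumerate}
\end{cor}

For ideal gases with constant coefficients, (D) is known for weak shocks \cite{HuZ}. It is also known for sufficiently strong shocks in a parameter range that includes air and the monatomic gases \cite{Hum}. In between it is supported numerically \cite{HLyZ}.

\subsection{Discussion and open problems}

To our knowledge, Theorem \ref{main} is the first small-viscosity result for systems in which a large boundary layer turns into a shock. The interaction of a standing Burgers shock with a wall was studied by Liu and Yu \cite{LiuYu}. For systems, characteristic boundaries were treated at small amplitude in \cite{R2}. Boundary conditions built from layers and zero-speed shocks appear in \cite{BS,AMS,KMOV}, where the solutions constructed have small variation. The inviscid limits of \cite{MV} concern small BV solutions of the barotropic outflow problem.

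Our proof is an $H^1$ estimate about a profile whose position $X$ is a dynamic variable, and it is uniform as $X$ ranges from $O(1)$ to $O(1/\eps)$. Its main step is a small-gain argument. By (D), the perturbation near the shock is controlled by the \emph{incoming} characteristic component alone, up to an arbitrarily small multiple of the total dissipation. That component obeys a separate estimate with the same small loss. The degenerating eigenvalue never has to be inverted. It becomes a scalar equation for $e^{-\omega X}$, which has a convex Lyapunov function when $c>0$.

Several ingredients are adapted from earlier work. The weights go back to Goodman \cite{Go} and the compensating functional to Kawashima \cite{Ka}. Defining the shift by an ODE follows the method of contraction with shifts \cite{KV}. The functional in Lemma \ref{cubic} is an $L^2$ version of the interaction potentials of Glimm and of Bianchini and Bressan \cite{BB}. The resolvent analysis rests on \cite{MaZ}.

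We do not treat the reverse event, in which a shock strikes the wall at nonzero speed and generally reflects a new shock. Time-dependent inflow data, outflow boundaries and several space dimensions are also left open.

\section{Profiles and the inviscid problem}\label{profiles}

A travelling wave of speed $s$ issuing from $q$ satisfies $W^1=q^1+J(W^2-q^2)/(m-s)$ and an ODE for $W^2\in\RR^r$. The matrix $S^2bM_\pm$ is the Schur complement of $mS^1$ in $SA(W_\pm)$. By (H1) and (H3), the eigenvalues of $M_-$ are therefore positive, while those of $M_+$ are real and nonzero with exactly one negative. So $\hW$ is a branch of a one-dimensional stable manifold that issues from a repeller. It is transversal, and it persists as a smooth family $\hW(y;q,s)$. For $(q,s)$ near $(W_-,0)$ and some $\theta_0$ with $0<2\theta_0\le0.9\,\omega$,
\begin{equation}\label{decay}
|\hW-q|\le Ce^{0.9\omega y}\quad(y\le0),\qquad|\hW-\Gamma(q,s)|\le Ce^{-2\theta_0y}\quad(y\ge0).
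\end{equation}
The same bounds hold for derivatives in $(y,q,s)$ up to any fixed order.

\begin{lem}\label{family}
For large $X$ and small $s$, the equation $\hW(-X;q,s)=W_-$ has a unique solution $q(X,s)$ near $W_-$. It is smooth, and with $z=e^{-\omega X}$,
\begin{equation}\label{qbound}
|q-W_-|+|q_X|+|q_s|\le Cz^{0.9}.
\end{equation}
The map $\cG$ is $C^1$ up to $\eta=0$, and
\begin{equation}\label{dG}
a_1(W_+)\,\ell_1(W_+)\,d\cG(0,0)=\ell[U]\,(ds-c\,d\eta).
\end{equation}
\end{lem}

\begin{proof}
The first claims follow from \eqref{decay} and the implicit function theorem. At $s=0$, (H4) and \eqref{decay} give
\[
(I+o(1))\,q_X=\hW'(-X;q,0)=\hW'(-X)+O(z^{1.8})=\omega z(\sigma+o(1)).
\]
Hence $dq_\eta/d\eta\to-\sigma$ as $\eta\to0$. Differentiating the Rankine--Hugoniot relation gives
\[
dF(W_+)\,d\cG=-dF(W_-)\sigma\,d\eta+[U]\,ds .
\]
Now apply $\ell$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{continue}]
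Glue the two branches of the boundary condition into $g(\tau)=\cG(\tau^-,\tau^+)$, where $\tau^\pm=\max\{\pm\tau,0\}$, and put $s=\tau^+$. By \eqref{dG} and $c>0$, the one-sided derivatives $\ell_1g'$ have a common sign and are bounded away from zero near $\tau=0$.

Interpolate $g'$ and $(\tau^+)'$ linearly across $0<\tau<1/k$, leaving them unchanged elsewhere. This gives a $C^1$ free boundary problem with compatible data at $t_*$. It has a $C^1$ solution for as long as the derivatives remain bounded \cite{LY}. The components $p_j=\ell_j(Z)Z_y$ satisfy
\[
\partial_tp_j+(a_j-s)\partial_yp_j=O(|p|^2),\qquad g'(\tau)\,\tau'=-(A-s)Z_y\ \text{ at }y=0 .
\]
At the boundary, therefore, $p_j=O(p_1)$, and $\tau'$ is a multiple of $p_1$ by a factor of fixed sign and size. Integration along characteristics gives a time of existence and bounds for $p$ in $L^\infty\cap L^2$ that are independent of $k$. It also shows that $p_1(0,t)$ stays close to $p_1(0,t_*)\ne0$. So $\tau'$ lies between positive constants for a short time, uniformly in $k$. The Arzel\`a--Ascoli theorem gives the continuation, with $\eta=0$ and $s=\tau>0$ after $t_*$.
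\end{proof}

\section{Construction of the approximate solution}

From now on we use the fast variables $x/\eps,t/\eps$, again written $x,t$. The viscosity is then $1$ and the time interval is $[0,T/\eps]$. We write $s,\eta$ for $s(\eps t),\eta(\eps t)$.

Local solutions with $W_x\in C_tL^2$ and $W^2_{xx}\in L^2_{t,x}$ are obtained by the usual contraction argument. Indeed, the first block of \eqref{quasi} is a linear transport equation taking $W^2\in L^2_tH^2$ to $W^1\in C_tH^1$, and the second block is uniformly parabolic. A solution continues as long as it stays in a compact subset of $\mathcal U$ and $\|W_x\|_{L^2}$ is bounded. It therefore suffices to prove an a priori estimate.

\paragraph{Constants.}
We choose a large $R$, then a small $\delta$, and then, given $Z$, a small $\delta_1$ and a small $\eps$. Constants $C,c_0>0$ depend only on the system, the shock and $\mathcal K$. Constants $C'$ may depend on everything except $\delta_1$ and $\eps$. We write $o(1)$ for a quantity that these successive choices make as small as we please.

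\subsection{The outer solution}

Fix $0\le\varphi\in C_c^\infty(0,1)$ with $\int\varphi=1$. For $\eps\le h\le\eps^{1/2}$ put
\[
\tZ(y,t)=\int\varphi(y')\,Z(\eps y+hy',\eps t)\,dy',\qquad y\ge0 .
\]
With $\|\cdot\|$ the $L^2$ norm in $y$,
\begin{equation}\label{Zt}
\begin{gathered}
|\tZ_t|+|\tZ_y|+|\tZ_{yy}|\le C'\eps,\qquad\|\tZ_y\|^2+\|\tZ_{yy}\|^2\le C'\eps,\\
|\tZ-\cG(\eta,s)|\le C'(h+\eps y).
\end{gathered}
\end{equation}
Let
\[
\cR_o=\tZ_t+(A(\tZ)-s)\tZ_y-\cB(\tZ)\tZ_{yy}-G(\tZ)[\tZ_y,\tZ_y^2].
\]
Its first block vanishes by (H0). Commuting $A$ with the mollifier gives $\|\cR_o\|^2\le C'(\eps h^2+\|\tZ_{yy}\|^2)$. Hence
\begin{equation}\label{kappa}
\int_0^{T/\eps}\big(h^2+\eps^{-1}\|\cR_o\|^2\big)dt\le C'\varkappa,\qquad
\varkappa:=\frac{h^2}\eps+\frac1\eps\int_0^{T/\eps}\|\tZ_{yy}\|^2dt .
\end{equation}

In the original variables let $\varpi(h)=\sup_{0\le k\le h}\|Z_y(\cdot+k,\cdot)-Z_y\|_{L^2_{y,t}}$. Then $\varpi(h)\to0$ as $h\to0$, and the last term in $\varkappa$ is at most $C\eps\varpi(h)^2/h^2$. The choice $h=\max\{\eps^{2/3},(\eps\varpi(\eps^{1/2}))^{1/2}\}$ gives
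\begin{equation}\label{kappa0}
\varkappa\le C\big(\eps^{1/3}+\varpi(\eps^{1/2})\big)\to0 .
\end{equation}

\subsection{The modulated profile}

Given a position $X(t)$, let $y=x-X(t)$ and
\[
z=e^{-\omega X},\qquad\xi=z-\eta,\qquad\varsigma=s+c\,\xi .
\]
Put $P(y,t)=\hW(y;q(X,\varsigma),\varsigma)$ and let $P_+$ be its limit at $+\infty$. Let $\chi(y)=\chi_0(y/R)$ be a smooth cutoff, equal to $0$ for $y\le R$ and to $1$ for $y\ge2R$. Define
\[
\bW=P+\chi\,(\tZ-P_+),\qquad V=(v,w)=W(y+X,t)-\bW(y,t).
\]
By construction $V=0$ at the wall $y=-X$.

Fix $\Psi_0\in C_c^\infty(-1,1)$ with $\langle\Psi_0,\hW'\rangle=-1$. We define $X$ by the locally Lipschitz ODE
\begin{equation}\label{Xode}
\dot X=\varsigma+\mu,\qquad\mu:=\langle\Psi_0,V\rangle,\qquad X(0)=X_0 .
\end{equation}

For $y\ge0$ we evaluate $a_k,\ell_k,r_k$ at $\tZ$ and write $V_k=\ell_kV$. A superscript $+$ means evaluation at $W_+$, and a bar means evaluation at $\bW$.

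Let $0<\theta\le\min\{\theta_0/4,\omega/20\}$ be a small constant, fixed in Lemma \ref{energy}, and put
\[
\alpha(y)=e^{-2\theta y}\quad(y\le0),\qquad\alpha(y)=\frac12+\frac1{2(1+y/R)}\quad(y\ge0),\qquad\varrho=-\alpha'>0 .
\]
Integrals in $y$ run over $y>-X$ unless otherwise stated. We use the quantities
\begin{gather*}
\|f\|_\alpha^2=\int\alpha|f|^2,\qquad\|f\|_*^2=R\int\alpha\,(1+|y|/R)^2|f|^2,\qquad E=\|V\|_\alpha^2+\|V_y\|_\alpha^2,\\
N^2=\int\varrho|V|^2,\qquad N_1^2=\int_{y>0}\varrho V_1^2,\qquad K^2=\int\alpha e^{-\theta_0|y|}|V|^2,\qquad\Theta=\xi^2+|s|z .
\end{gather*}
Note that $|\mu|\le CK$ and $\int\alpha|V||f|\le CN\|f\|_*$. The total dissipation and the forcing are
\[
\cD=N^2+K^2+\|V_y\|_\alpha^2+\|w_{yy}\|_\alpha^2+\Theta,\qquad\Phi=h^2+\eps^{-1}\|\cR_o\|^2+\eps E .
\]
Throughout, \emph{$\cE$ denotes any quantity bounded by $o(1)\cD+C'\Phi$}. By Young's inequality, $(\cE\cD)^{1/2}$ is again of this form.

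We work on a time interval on which
\begin{equation}\label{boot}
E(t)+\int_0^t\cD\le\delta_1,\qquad z\le3\delta .
\end{equation}
There $|V|\le C\delta_1^{1/2}$, $|\dot X|\le C\delta$ and $X\ge3R$.

\subsection{The residual}

Let $\cR=\bW_t+(\bar A-\dot X)\bW_y-\bar\cB\bW_{yy}-\bar G[\bW_y,\bW_y^2]$, and let $d=P_+-\cG(\eta,s)$. The speed $\varsigma$ was chosen to make the mismatch $d$ almost purely outgoing.

\begin{lem}\label{resid}
We have $\cR=-\mu P'-\chi'A^+d+f_1+f_2$, where $f_2=\chi\,(\cR_o-(\dot X-s)\tZ_y)$ and
\[
|d|^2\le C\Theta,\qquad|\ell_1^+d|^2\le o(1)\Theta,\qquad\|f_1\|_*^2+\|f_2\|^2+\|V\|\,\|f_2\|\le\cE .
\]
Moreover $\|\cR\|_\alpha^2+\|\partial_y\cR^1\|_\alpha^2\le C(K^2+\Theta)+\cE$, and
\begin{equation}\label{Wbar}
|\bW_y|+|\bW_{yy}|\le Ce^{-2\theta_0|y|}+(C\delta\varrho+C'\eps)\mathbf 1_{y>0},\qquad\alpha|\bW_t|\le o(1)\varrho+C'\eps\mathbf 1_{y>0}.
\end{equation}
\end{lem}

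\begin{proof}
By \eqref{qbound},
\[
d=\cG(\eta+\xi,s+c\xi)-\cG(\eta,s)+O(z^{0.9}|\varsigma|).
\]
Since $z\varsigma^2\le C\Theta$, the bounds on $d$ follow from Lemma \ref{family}. The bounds on $f_2$ follow from $\dot X-s=\mu+c\xi$ and \eqref{Zt}.

The profile $P$ solves the travelling-wave equation with speed $\varsigma$. It thus contributes $-\mu P'$, together with the time derivative of its parameters. These satisfy
\[
|\dot\varsigma|\le C'\eps+Cz|\dot X|,\qquad|\dot q|\le Cz^{0.9}(|\dot X|+|\dot\varsigma|).
\]
The term $P_t-\chi\dot P_+$ is $O(|\dot q|+|\dot\varsigma|e^{-2\theta_0|y|})$ for $y\le0$. For $y\ge0$ it is $O(|\dot q|+|\dot\varsigma|)$ times $\mathbf 1_{y\le2R}+e^{-2\theta_0y}$. Since $\alpha\le z^{-0.1}$ on $[-X,0]$, its squared $*$-norm is at most $C'\eps^2+C(R)z^{1.6}\dot X^2$. This is $\cE$, because $z\dot X^2\le C\cD$.

The remaining terms come from $\Delta=\tZ-P_+=-d+O(C'(h+\eps y))$. On $[R,2R]$ they equal $\chi'A^+\Delta+f_2$, up to $C(R^{-2}+\delta+e^{-2\theta_0R})|\Delta|+C'\eps$. For $y\ge2R$, where $\bW=\tZ+(P-P_+)$, they equal $f_2$, up to $Ce^{-2\theta_0y}(|\Delta|+C'\eps)$. These errors have squared $*$-norm at most $o(1)|d|^2+C'h^2$. This proves the decomposition.

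The first block is explicitly
\[
\cR^1=-\mu(P^1)'+(P_t-\chi\dot P_+)^1+\chi'\big((m-\dot X)\Delta^1-J\Delta^2\big)-(\dot X-s)\chi\tZ^1_y ,
\]
and its derivative is estimated in the same way. Finally \eqref{Wbar} follows from \eqref{decay}, \eqref{Zt} and $|\Delta|\le C\delta$ on $[R,2R]$.
\end{proof}

The perturbation satisfies
\begin{equation}\label{Veq}
V_t+(\bar A-\dot X)V_y-\bar\cB V_{yy}=-\cR+\cL+\cN,
\end{equation}
where $\cL^1=\cN^1=0$, $|\cL|\le C(|\bW_y|+|\bW_{yy}|)(|V|+|V_y|)$, and
\[
\cN=-(A(W)-\bar A)V_y+(\cB(W)-\bar\cB)V_{yy}+G(W)[V_y,w_y].
\]
By Sobolev's inequality, $\|\cN\|_\alpha^2\le CE\cD$.

\section{Energy estimates}

\subsection{Cubic terms}

We have no decay or $L^1$ information on $V$. The cubic terms far from the shock are instead controlled by the transversality of the characteristic families.

\begin{lem}\label{cubic}
Let $M(y,t)$ be a matrix with $|M|\le C\alpha$ and $|M_y|\le C'(\varrho+\eps)$. Then
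\[
\int_0^t\Big|\int MV\cdot\cN\,dy\Big|\,dt\le C'E(0)+\int_0^t\cE .
\]
\end{lem}

\begin{proof}
Let $\beta_0$ be a cutoff equal to $0$ for $y\le3R$ and to $1$ for $y\ge4R$. Put
\[
\cI=\sum_{j\ne k}\int\beta_0^2V_j^2V_k^2 .
\]
If $|\gamma|\le C$ and $|\gamma_y|\le C'(\varrho+\eps)$, then for all $j,k,l$,
\begin{equation}\label{mono}
\beta_0\gamma V_kV_j\partial_yV_l=\partial_y\phi+g,\qquad|\phi|\le C\beta_0|V|V_k^2,\qquad\|g\|_{L^1}\le C\cI^{1/2}\|V_y\|+\cE .
\end{equation}
For $j\ne k$ take $\phi=0$. For $j=k\ne l$ use $V_k^2\partial_yV_l=\partial_y(V_k^2V_l)-2V_kV_l\partial_yV_k$. For $j=k=l$ the monomial is a derivative.

The part of $\int MV\cdot\cN$ weighted by $1-\beta_0$ is at most $C'N\|\cN\|_\alpha\le\cE$. In the other part, integrate the term containing $V_{yy}$ by parts and expand $A(W)-\bar A$ about $\tZ$. This leaves monomials of the form \eqref{mono} and integrands bounded by
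\[
C|V||V_y|^2+C|V|^3|V_y|+C'(\varrho+\eps)|V|^2(|V|+|V_y|).
\]
These contribute $\cE$, since $\|V\|_{L^6}^3\le C\|V\|^2\|V_y\|$. It remains to bound $\int_0^t\cI^{1/2}\|V_y\|$.

For $y\ge3R$, \eqref{Veq} and \eqref{Wbar} give
\begin{gather*}
\partial_tV_k+(a_k-\dot X)\partial_yV_k=\sum_{j,l}\gamma_{kjl}(\tZ)V_j\partial_yV_l+\partial_y\big(\ell_k\cB(W)V_y\big)+\hat g_k,\\
|\hat g_k|\le C'(\varrho+\eps)(|V|+|V_y|)+C(|V|^2|V_y|+|V_y|^2+|\cR|).
\end{gather*}
Multiply by $\beta_0V_k$ and use \eqref{mono}. The densities $n_k=\beta_0V_k^2/2$ then satisfy
\begin{gather*}
\partial_tn_k+\partial_y\big((a_k-\dot X)n_k+\phi_k\big)=g_k,\\
|\phi_k|\le C\beta_0\big(|V|V_k^2+|V_k||V_y|\big),\qquad\|g_k\|_{L^1}\le C\cI^{1/2}\|V_y\|+C'(\cD+\Phi).
\end{gather*}
Let $Q=\sum_{j>k}\iint_{y<y'}n_j(y)n_k(y')$, so that $0\le Q\le CE^2$. Then
\[
\dot Q+\sum_{j>k}\int(a_j-a_k)n_jn_k\le CE^{1/2}\big(\cI+\cI^{1/2}\|V_y\|\big)+C'E(\cD+\Phi).
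\]
By (H2) and \eqref{boot},
\[
\int_0^t\cI\le CE(0)^2+C'\delta_1\int_0^t(\cD+\Phi).
\]
The lemma follows from $2\cI^{1/2}\|V_y\|\le\delta_1^{-1/2}\cI+\delta_1^{1/2}\|V_y\|^2$.
\end{proof}

\subsection{The \texorpdfstring{$H^1$}{H1} estimate}

\begin{lem}\label{energy}
\[
E(t)+\int_0^t\big(N^2+\|V_y\|_\alpha^2+\|w_{yy}\|_\alpha^2\big)\le C\int_0^t(K^2+N_1^2+\Theta)+C'E(0)+\int_0^t\cE .
\]
\end{lem}

\begin{proof}
\emph{Step 1.} Let $E_0=\frac12\int\alpha\bar SV\cdot V$ and test \eqref{Veq} with $\alpha\bar SV$. There are no boundary terms. By Lemma \ref{resid},
\begin{multline*}
\dot E_0+\frac12\int\varrho\,\bar S(\bar A-\dot X)V\cdot V+\int\alpha\bar S^2\bar b\,w_y\cdot w_y\\
\le C\int\varrho|V||w_y|+CK(K+\|V_y\|_\alpha)+CN\Theta^{1/2}+\Big|\int\alpha\bar SV\cdot\cN\Big|+\cE .
\end{multline*}
The matrix $SA$ is positive at $W_-$. At $W_+$ it is positive on $\ker\ell_1$. For $y>0$ we have $|\bW-W_+|\le Ce^{-2\theta_0y}+C\delta+C'\eps y$ and $\varrho y\le1$. Therefore
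\[
\int\varrho\,\bar S(\bar A-\dot X)V\cdot V\ge c_0N^2-C(N_1^2+K^2)-\cE .
\]
Since $\varrho\le2\theta\alpha$, the term $C\int\varrho|V||w_y|$ is absorbed once $\theta$ is fixed small. Thus
\begin{equation}\label{E0}
\dot E_0+c_0(N^2+\|w_y\|_\alpha^2)\le C\big(K^2+K\|V_y\|_\alpha+N_1^2+\Theta\big)+\Big|\int\alpha\bar SV\cdot\cN\Big|+\cE .
\end{equation}

\emph{Step 2.} Let $\mathsf D=\partial_t-\dot X\partial_y$ be the time derivative at fixed $x$. Then $\mathsf DV=0$ at the wall, and
\begin{equation}\label{blocks}
\mathsf Dv+mv_y-Jw_y=-\cR^1,\qquad\mathsf Dw+\bar A^{21}v_y+\bar A^{22}w_y-\bar bw_{yy}=(-\cR+\cL+\cN)^2 .
\end{equation}
Put $\tilde\alpha=\alpha\exp(-k_0\int_{-\infty}^ye^{-\theta_0|y'|}dy')$ and $E_1=\frac12\int\tilde\alpha\bar SV_y\cdot V_y$. Test the $y$-derivative of the first equation with $\tilde\alpha\bar S^1v_y$, and the second equation with $-(\tilde\alpha\bar S^2w_y)_y$. (As usual, this is justified by mollification.)

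The products of $v_y$ with $w_{yy}$ that do not come from $\cL$ or $\cN$ cancel, because $(S^2A^{21})^T=-S^1J$. The transport term gives the dissipation $\frac12mk_0\int\tilde\alpha e^{-\theta_0|y|}\bar S^1v_y\cdot v_y$. For $k_0$ fixed large, this absorbs the terms $C\int\tilde\alpha e^{-\theta_0|y|}|v_y|^2$ produced by $\cL$ and $\bar S_y$.

The only boundary term is $O(\alpha|v_y|^2)$ at the wall. There $mv_y=Jw_y-\cR^1$, so by the trace inequality this term is at most
\[
C\|w_y\|_\alpha\big(\|w_y\|_\alpha+\|w_{yy}\|_\alpha\big)+C\big(\|\cR^1\|_\alpha^2+\|\partial_y\cR^1\|_\alpha^2\big).
\]
With $\mathcal M=\|w_y\|_\alpha+K+\Theta^{1/2}$ and $\cD_1=\|w_{yy}\|_\alpha^2+\int\alpha e^{-\theta_0|y|}|v_y|^2$, we obtain
\begin{equation}\label{E1}
\dot E_1+c_0\cD_1\le C\mathcal M(\mathcal M+\|v_y\|_\alpha)+\cE .
\end{equation}

\emph{Step 3.} The matrix $A^{21}=-(S^2)^{-1}J^TS^1$ is injective. Let $E_2=\int\alpha\,w\cdot\bar S^2\bar A^{21}v_y$. In $\dot E_2$ substitute for $\mathsf Dw$ from \eqref{blocks}. Integrate the term containing $\mathsf Dv_y$ by parts, using $w=0$ at the wall, and substitute for $\mathsf Dv$. This gives
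\begin{equation}\label{E2}
\dot E_2+c_0\|v_y\|_\alpha^2\le C(\cD_1+\mathcal M^2+N^2)+\cE .
\end{equation}

Choose $k_2$ small and then $k_1$ small. The functional $E_0+k_1(E_1+k_2E_2)$ is equivalent to $E$. Adding \eqref{E0}, \eqref{E1} and \eqref{E2} with these weights, integrating in time, and using Lemma \ref{cubic} proves the lemma.
\end{proof}

\subsection{The incoming wave}

Viscosity couples $V_1$ to the outgoing components at order one. The coupling can be removed on long waves, and these are all that $N_1$ sees when $R$ is large.

\begin{lem}\label{incoming}
$\displaystyle\int_0^tN_1^2\le C'E(0)+\int_0^t\cE$.
\end{lem}

\begin{proof}
Let $\Lambda=R^{1/4}$. In this proof $\|\cdot\|$ is the norm of $L^2(\Lambda,\infty)$. Put $\beta(y)=\int_\Lambda^y\varrho$ for $y\ge\Lambda$, and $\beta=0$ otherwise. Let $b_{kl}=\ell_k\cB(\tZ)r_l$. By (H1), $b_{11}\ge0$. For $y\ge\Lambda$, \eqref{Veq} reads
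\begin{gather*}
\partial_tV_k+(a_k-\dot X)\partial_yV_k=\partial_y\sum_lb_{kl}\partial_yV_l+g_k,\\
|g_k-\ell_k(\cN-\cR)|\le\big(Ce^{-2\theta_0y}+C\delta\mathbf 1_{y\le2R}+C'\eps\big)(|V|+|V_y|+|w_{yy}|).
\end{gather*}
Lemma \ref{resid} implies
\begin{equation}\label{gk}
\Lambda^2\|g_k\|^2\le\cE,\qquad\Big|\int\beta V_1(g_1-\ell_1\cN)\Big|\le\cE .
\end{equation}
Indeed, the exponentially localized terms gain a factor $e^{-\theta_0\Lambda/2}$. The only other term without a small coefficient is $\chi'A^+d$. In the first bound it contributes $C\Lambda^2R^{-1}\Theta$. In the second it contributes $CN\sup_{[R,2R]}|\ell_1A^+d|\le o(1)N\Theta^{1/2}$.

Let $Tf(y)=\int\varphi(y')f(y+\Lambda y')dy'$. Define
\[
u_k=TV_k,\qquad u=u_1+\sum_{l\ge2}\frac{b_{1l}}{a_l-a_1}\,\partial_yu_l .
\]
The coefficients $a_k,b_{kl}$ have derivatives $O(C'\eps)$. So, up to commutators of $L^2$ norm $C'\eps E^{1/2}$,
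\[
\partial_tu_k+(a_k-\dot X)\partial_yu_k=\sum_lb_{kl}\partial_y^2u_l+Tg_k .
\]
In the equation for $u$, the terms $b_{1l}\partial_y^2u_l$ with $l\ge2$ cancel. What remains is
\[
u_t+(a_1-\dot X)u_y=\partial_y(b_{11}u_y+p)+Tg_1+\tilde g,
\]
where $\|\tilde g\|\le C'\eps(E^{1/2}+\sum_k\|g_k\|)$. The function $p$ is a bounded linear combination of the $\partial_y^2u_k$, the $Tg_k$ and terms of norm $C'\eps E^{1/2}$. Since $\|\partial_y^2u_k\|\le C\Lambda^{-1}\|\partial_yV_k\|$, we have $\|p\|^2\le\cE$.

Test the equation with $\beta u$. We have $\varrho\le1/R$ and $\dot X-a_1\ge c_0-C'\eps y$, while $\|u_y\|^2+\int_\Lambda^\infty\varrho u^2\le C\cD+\cE$. Hence
\[
\frac12\frac d{dt}\int\beta u^2+c_0\int_\Lambda^\infty\varrho u^2\le\int\beta u\,Tg_1+\cE .
\]
Move $T$ onto the other factor. Since $\|T^*(\beta u)-\beta V_1\|^2\le C\Lambda^2(\cD+\cE)$, \eqref{gk} shows that the integral on the right equals $\int\beta V_1\ell_1\cN$ up to $\cE$. Lemma \ref{cubic} now bounds $\int_0^t\int_\Lambda^\infty\varrho u^2$ as required.

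Finally $\|u-V_1\|\le C\Lambda\sum_k\|\partial_yV_k\|$, and $\int_0^\Lambda|V|^2\le C\Lambda^2(K^2+\|V_y\|_\alpha^2)$. Therefore
\[
N_1^2\le2\int_\Lambda^\infty\varrho u^2+C\Lambda^2R^{-1}\cD+\cE,
\]
and $\Lambda^2/R=R^{-1/2}$.
\end{proof}

\section{Behavior near the shock and the wall}

\subsection{Local decay}

Conditions (H0)--(H3) imply the structural hypotheses of \cite{MaZ}. In particular, injectivity of $A^{21}$ is the genuine coupling condition. We use the following facts from that paper.
\begin{enumerate}
\item[(i)] $L$ generates a $C^0$ semigroup on $L^2(\RR)$.
\item[(ii)] Under (D), for each $\lambda_0>0$, the resolvent $(\lambda-L)^{-1}$ is uniformly bounded on $L^2$ for $\Re\lambda\ge0$, $|\lambda|\ge\lambda_0$. For large $|\lambda|$ this comes from the bounds on the resolvent kernel.
\item[(iii)] Near $\lambda=0$, the eigenvalue ODE is conjugated on each half-line to its limiting constant-coefficient system. The conjugating matrices are analytic in $\lambda$ and tend exponentially to $I$. The function $D$ is the determinant at $y=0$ of analytic bases of the solutions that decay at $\pm\infty$ for $\Re\lambda>0$.
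\end{enumerate}
Let $\tilde LV=LV+\langle\Psi_0,V\rangle\hW'$. This moves the translational eigenvalue to $-1$.

\begin{lem}\label{resolvent}
Let $\Psi\in C_c^\infty(\RR)$. There is $C$ such that, for every small $\lambda_0>0$ and all $\Re\lambda>0$,
\[
|\langle\Psi,(\lambda-\tilde L)^{-1}f\rangle|\le C(\lambda_0)\|f\|_{L^2}+C\big(\lambda_0\|f\|_{L^1}+\|f\|_{L^1(y<0)}+\|\ell_1^+f\|_{L^1(y>0)}\big).
\]
\end{lem}

\begin{proof}
Let $V=(\lambda-L)^{-1}f$. Since $L\hW'=0$,
\begin{equation}\label{rank1}
(\lambda-\tilde L)^{-1}f=V+(1+\lambda)^{-1}\langle\Psi_0,V\rangle\hW'.
\end{equation}
For $|\lambda|\ge\lambda_0$ the claim follows from (ii).

For $|\lambda|\le\lambda_0$, write the resolvent equation as a first-order system for $(w,\mathfrak f)$, where $\mathfrak f$ is the linearized viscous flux minus the linearized convective flux. The source is $(0,-dU(\hW)f)$. Each limiting matrix has $r$ fast eigenvalues, bounded away from the imaginary axis, and $n$ slow ones $-\lambda/a_j(W_\pm)+O(\lambda^2)$. At $+\infty$ the only slow mode that grows for $\Re\lambda>0$ is $j=1$. Its left eigenvector is $(0,\ell)+O(\lambda)$.

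Apply (iii) and variation of constants on each half-line. The one-sided values of $(w,\mathfrak f)$ at $y=0$ are elements of the respective decaying subspaces, plus integrals of the source along the complementary modes. The fast modes and the conjugation errors contribute $O(\|f\|_{L^2})$. The slow exponentials have modulus at most one. So these integrals are $O([f])$, where
\[
[f]:=\|f\|_{L^2}+|\lambda|\,\|f\|_{L^1}+\|f\|_{L^1(y<0)}+\|\ell_1^+f\|_{L^1(y>0)} .
\]
Matching at $y=0$ is a linear system with determinant $D(\lambda)$. By (D) its inverse has a simple pole at $0$, and the range of the residue corresponds to the solution $\hW'$. Thus on bounded intervals
\[
V=\lambda^{-1}k\,\hW'+O([f]),\qquad k=O([f]).
\]
The pole cancels in \eqref{rank1}, because $\langle\Psi_0,\hW'\rangle=-1$.
\end{proof}

\begin{lem}\label{local}
$\displaystyle\int_0^tK^2\le C'E(0)+\int_0^t\cE$.
\end{lem}

\begin{proof}
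Extend $V$ by zero beyond the wall. The weight in $K$ decays exponentially in both directions. By compactness, for each $\eps_0>0$ there are finitely many $\Psi_i\in C_c^\infty$, independent of $R$, such that
\[
K^2\le\eps_0\|V_y\|_\alpha^2+\sum_i\langle\Psi_i,V\rangle^2 .
\]
It therefore suffices to prove the bound for $\langle\Psi,V\rangle^2$ with $\Psi$ fixed.

Let $\zeta(y)=\zeta_0(y/R)$ equal $1$ on $[-R,R]$ and vanish outside $[-2R,2R]$. On the support of $\zeta$, $\bW-\hW$ is $O(\delta^{0.9})$ in $C^2$. By \eqref{Veq} and Lemma \ref{resid},
\[
(\partial_t-\tilde L)(\zeta V)=f=\mathbf 1_{y>0}\,\zeta'A^+V+\zeta\chi'A^+d+f_3 .
\]
The remainder satisfies $\|f_3\|_*^2\le\cE$, with the norm now taken over $\RR$. To see this, we list its parts.
\begin{itemize}
\item The commutator terms $\zeta'V_y$ and $\zeta''V$, and the term $\zeta'AV$ on $y<0$, contribute $CR^{-1}\cD$.
\item The term $\mu(\zeta P'-\hW')$, the changes of coefficients, $\dot X\zeta V_y$ and the nonlinear terms contribute $\big(C(R)(\delta+\delta_1)+CRe^{-\theta_0R}\big)\cD$.
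\item The terms $\zeta f_1,\zeta f_2$ are covered by Lemma \ref{resid}.
\end{itemize}
Consequently
\begin{equation}\label{fbounds}
\|f\|_*^2\le C\cD+\cE,\qquad\|\mathbf 1_{y<0}f\|_*^2+\|\ell_1^+f\|_*^2\le CN_1^2+\cE .
\end{equation}

Replace $f$ by zero after time $t$, which does not change the solution up to time $t$, and take the Laplace transform. We have $\|f\|_{L^1}\le C\|f\|_*$ and $\|f\|_{L^2}\le CR^{-1/2}\|f\|_*$, and $\|\cdot\|_*$ is a Hilbert norm. Lemma \ref{resolvent} and the Paley--Wiener theorem therefore give
\[
\int_0^t\langle\Psi,V\rangle^2\le C'E(0)+C\int_0^t\Big(\big(C(\lambda_0)R^{-1}+\lambda_0^2\big)\|f\|_*^2+\|\mathbf 1_{y<0}f\|_*^2+\|\ell_1^+f\|_*^2\Big).
\]
For the initial datum $V_0=\zeta V(0)$ we used
\[
\lambda\langle\Psi,(\lambda-\tilde L)^{-1}V_0\rangle=\langle\Psi,V_0\rangle+\langle\tilde L^*\Psi,(\lambda-\tilde L)^{-1}V_0\rangle .
\]
Together with Lemma \ref{resolvent} for $\Psi$ and $\tilde L^*\Psi$, this bounds its contribution to the transform by $C'E(0)^{1/2}/(1+|\lambda|)$.

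Now choose $\lambda_0$ small and then $R$ large, and apply \eqref{fbounds} and Lemma \ref{incoming}.
\end{proof}

\subsection{The distance to the wall}

By \eqref{Xode},
\begin{equation}\label{zode}
\dot z=-\omega z\,(s+c\xi+\mu).
\end{equation}
Fix $\eta_\flat>0$ with $\eta_\flat\to0$ as $\eps\to0$. Let $t_\flat$ be the first time at which $\eta=\eta_\flat$, and set
\[
H=z-\eta-\eta\log(z/\eta)\quad(t\le t_\flat),\qquad H=z\quad(t>t_\flat).
\]
Then $H(0)=0$. For $t\le t_\flat$ we have $H\ge(\sqrt z-\sqrt\eta)^2$, so $z\le2H+2\eta$ at all times.

\begin{lem}\label{wall}
With $\varkappa_1=\eps/\eta_\flat+\eta_\flat+\int_{t_\flat}^{T/\eps}\eta^2dt$,
\[
H(t)+\int_0^t\Theta\le C\int_0^tK^2+C'\Big(\varkappa_1+\eps\int_0^tH\Big).
\]
\end{lem}

\begin{proof}
For $t\le t_\flat$ we have $s=0$, and \eqref{zode} gives
\[
\dot H+\omega c\,\xi^2=-\omega\xi\mu-\dot\eta\log(z/\eta).
\]
Before the final interval on which $\eta$ is monotone, $\eta$ is bounded below independently of $\eps$. There the last term is at most $C'\eps(|\xi|+H)$, as one sees by considering $z\ge\eta/2$ and $z<\eta/2$ separately. On the final interval $\dot\eta\le0$, so the last term is at most $|\dot\eta||\xi|/\eta$. Moreover, on that interval,
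\[
\int\frac{\dot\eta^2}{\eta^2}\le C'\eps\int\frac{|\dot\eta|}{\eta^2}\le\frac{C'\eps}{\eta_\flat}.
\]
Since $c>0$ and $|\mu|\le CK$, Young's inequality proves the claim up to $t_\flat$. At that time $z\le2H+2\eta_\flat$.

For $t>t_\flat$, write $z=\xi+\eta$ in \eqref{zode} to get
\[
\dot z+\omega sz+\tfrac14\omega c\,\xi^2\le C(\mu^2+\eta^2).
\]
If $s\ge0$, the left side controls $\Theta$. On the set where $s<0$, $\psi(\eps t)$ is bounded below independently of $\eps$. By \eqref{Xode} and \eqref{boot} we then have $X\ge\psi(\eps t)/\eps-C'\eps^{-1/2}$, so $|s|z\le\eps^2$ there. Integration completes the proof.
\end{proof}

\section{Proof of the main theorems}

\begin{proof}[Proof of Theorem \ref{main}]
Insert Lemmas \ref{incoming} and \ref{local} into Lemma \ref{wall}, and all three into Lemma \ref{energy}. This yields
\[
E(t)+H(t)+\int_0^t\cD\le o(1)\int_0^t\cD+C'\Big(E(0)+\varkappa_1+\int_0^t(\Phi+\eps H)\Big).
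\]
Fix $R$, $\delta$ and $\delta_1$, in that order, so that the factor $o(1)$ is at most $1/2$ for small $\eps$. The choices of $R$ and $\delta$ do not depend on $Z$. Since $t\le T/\eps$, \eqref{kappa} and Gronwall's inequality give
\begin{equation}\label{final}
E(t)+H(t)+\int_0^t\cD\le C'\big(E(0)+\varkappa+\varkappa_1\big).
\end{equation}

Take $h$ as in \eqref{kappa0} and $\eta_\flat=\eps^{2/3}$, so that $\varkappa_1\le C'\eps^{1/3}$. At $t=0$ we have $\xi=\varsigma=d=0$. Comparing $\tZ$ with $Z$ then gives
\[
E(0)\le C'\big(\|V_0^\eps\|_{H^1}^2+h^2/\eps\big).
\]
The right side of \eqref{final} thus tends to zero. For small $\eps$ this improves both inequalities in \eqref{boot}. By continuation, the solution exists and satisfies \eqref{final} on all of $[0,T/\eps]$.

Set $\psi^\eps(\eps t)=\eps X(t)$. By \eqref{Xode},
\[
|\psi^\eps-\psi|\le\eps X_0+\eps\int_0^{T/\eps}|\mu+c\xi|\le\eps X_0+C'\eps^{1/2}\Big(\int_0^{T/\eps}\cD\Big)^{1/2}=o(\eps^{1/2}).
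\]
Also $V\to0$ and $\xi\to0$ uniformly, by \eqref{final}. Since $s\eta=0$, we have $z|s|\le|\xi|$. Lemma \ref{family} and \eqref{Zt} then give
\[
|\bW(y,t)-\cW^\eps(\eps y,\eps t)|\le C|\xi|^{0.9}+C'h\to0 .
\]
This proves \eqref{conv}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thick}]
Repeat the argument on $[0,t_*/\eps]$ with $h=\eps^{3/4}$ and $\eta_\flat=\eps^{1/2}$. The additional hypotheses make $E(0)$, $\varkappa$ and $\varkappa_1$ all $O(\eps^{1/2})$. So the left side of \eqref{final} is $O(\eps^{1/2})$.

For $t\le t_\flat$ this gives $H/\eta\le C'$. Hence $|\log(z/\eta)|\le C'$, which is the assertion. The remaining interval $[t_\flat,t_*/\eps]$ has length $O(\eps^{-1/2})$. On it, $X$ changes by at most
\[
\int|\mu+c\xi|\le C'\eps^{-1/4}\Big(\int\cD\Big)^{1/2}\le C'.\qedhere
\]
\end{proof}

\section{Application to gas dynamics}\label{gas}

We prove Corollary \ref{gascor}. In this section $v,u,\vartheta$ denote specific volume, velocity and temperature, and $x$ is mass measured from the wall. Since the inflow state is constant, so is the mass flux $m=u_-/v_-$. The Navier--Stokes equations take the form \eqref{sys} with $W=(v,u,\vartheta)$ and
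\[
U=\big(v,u,e+\tfrac12u^2\big),\qquad F=mU+(-u,p,pu),\qquad BW_x=\frac1v\big(0,\ \nu u_x,\ \nu uu_x+\kappa\vartheta_x\big).
\]
Suppose that $p_v<0$, $e_\vartheta>0$ and $\nu,\kappa>0$. Then (H0)--(H2) hold with $J=(1,0)$ and $S=\diag(-p_v,1,e_\vartheta/\vartheta)$. The characteristic speeds are $m$ and $m\pm\mathfrak c$, where $\mathfrak c^2=\vartheta p_\vartheta^2/e_\vartheta-p_v$. We may take $\ell\,dU=dp-\mathfrak c\,du$ at $W_+$. The linearized profile equation gives
\begin{equation}\label{Bsigma}
dF(W_-)\sigma=\omega B(W_-)\sigma .
\end{equation}
The barotropic equations are obtained by dropping the third component.

\subsection{Barotropic gases}

The profile equation is scalar. Convexity of $p$ gives a profile, with $v$ and $u$ decreasing, for every Lax $1$-shock. Thus (H3) and (H4) hold, with $\sigma_u<0$. Here $\ell=(-\mathfrak c_+^2,-\mathfrak c_+)$ and $[u]=m[v]$. Hence
\[
\ell[U]=|[v]|\,\mathfrak c_+(\mathfrak c_++m)>0,\qquad\ell\,dF(W_-)\sigma=\omega\nu\mathfrak c_+|\sigma_u|/v_->0 .
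\]
So $c>0$ and $D'(0)\ne0$.

The rest of (D) follows from the effective-velocity estimate of \cite{VY,HH}, which we recall. Take an eigenfunction with $\Re\lambda\ge0$ and $\lambda\ne0$. Let $\mathsf v,\mathsf h$ be the antiderivatives of its components along $v$ and $u-\nu v_x/v$. They decay exponentially and solve
\[
\lambda\mathsf v+m\mathsf v'-\mathsf h'=(\nu(\hat v)\mathsf v'/\hat v)',\qquad\lambda\mathsf h+m\mathsf h'+p'(\hat v)\mathsf v'=0 .
\]
Testing with $\mathsf v$ and $\mathsf h/|p'(\hat v)|$ gives
\[
\Re\lambda\int\Big(|\mathsf v|^2+\frac{|\mathsf h|^2}{|p'|}\Big)+\int\frac\nu{\hat v}|\mathsf v'|^2+\frac m2\int\frac{p''|\hat v'|}{(p')^2}|\mathsf h|^2=0 .
\]
The eigenfunction therefore vanishes. This proves part (a).

\subsection{Ideal gases}

Let $pv=(\gamma-1)e$ and $e=c_v\vartheta$. Every Lax $1$-shock has a profile along which $u$ decreases and $\vartheta$ increases \cite{Gi}. The $2\times2$ matrix $M_-$ has positive off-diagonal entries. Its eigenvalues are therefore simple, and the eigenvector of the larger one has components of equal sign. The profile cannot leave $W_-$ in that direction. So (H4) holds, with $\sigma_u<0<\sigma_\vartheta$.

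Let $c_+=(\gamma p_+v_+)^{1/2}$ be the downstream sound speed. Then
\[
v_+\ell=\big(-p_+,\ -(\gamma-1)u_+-c_+,\ \gamma-1\big).
\]
The jump conditions give $[u]=m[v]<0$ and $[e+u^2/2]-u_+[u]=-p_-[v]$. Using these and \eqref{Bsigma}, we find
\begin{equation}\label{cgas}
c=\frac\omega{v_-}\,\frac{\nu|\sigma_u|\big(c_+-(\gamma-1)|[u]|\big)+(\gamma-1)\kappa\sigma_\vartheta}{|[v]|\,\big(p_++(\gamma-1)p_-+mc_+\big)} .
\end{equation}
Now $[u]^2=[p]\,|[v]|$ and $v_-/v_+<(\gamma+1)/(\gamma-1)$. For $\gamma\le2$ it follows that
\[
(\gamma-1)^2[u]^2<2(\gamma-1)p_+v_+\le\gamma p_+v_+=c_+^2 .
\]
Thus $c>0$ for every shock strength and all $\nu,\kappa>0$. This proves part (b).

Formula \eqref{cgas} disagrees with the conclusion of \cite[\S5]{Z} that the index becomes negative for strong shocks in gases with $1<\gamma<2$. The flux Jacobian used there is computed from an energy flux that lacks the term $pu$. The general criterion of \cite{Z} is not affected. By \eqref{cgas}, a negative index requires $\gamma>2$.

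\begin{thebibliography}{GMWZ2}\small

\bibitem[AMS]{AMS} F. Ancona, A. Marson and L. V. Spinolo, \emph{Existence of vanishing physical viscosity solutions of characteristic initial-boundary value problems for systems of conservation laws}, arXiv:2401.14865.

\bibitem[BB]{BB} S. Bianchini and A. Bressan, \emph{Vanishing viscosity solutions of nonlinear hyperbolic systems}, Ann. of Math. 161 (2005).

\bibitem[BS]{BS} S. Bianchini and L. V. Spinolo, \emph{The boundary Riemann solver coming from the real vanishing viscosity approximation}, Arch. Ration. Mech. Anal. 191 (2009).

\bibitem[CHNZ]{CHNZ} N. Costanzino, J. Humpherys, T. Nguyen and K. Zumbrun, \emph{Spectral stability of noncharacteristic isentropic Navier--Stokes boundary layers}, Arch. Ration. Mech. Anal. 192 (2009).

\bibitem[Gi]{Gi} D. Gilbarg, \emph{The existence and limit behavior of the one-dimensional shock layer}, Amer. J. Math. 73 (1951).

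\bibitem[Go]{Go} J. Goodman, \emph{Nonlinear asymptotic stability of viscous shock profiles for conservation laws}, Arch. Ration. Mech. Anal. 95 (1986).

\bibitem[GX]{GX} J. Goodman and Z. Xin, \emph{Viscous limits for piecewise smooth solutions to systems of conservation laws}, Arch. Ration. Mech. Anal. 121 (1992).

\bibitem[GG]{GG} E. Grenier and O. Gu\`es, \emph{Boundary layers for viscous perturbations of noncharacteristic quasilinear hyperbolic problems}, J. Differential Equations 143 (1998).

\bibitem[GR]{GR} E. Grenier and F. Rousset, \emph{Stability of one-dimensional boundary layers by using Green's functions}, Comm. Pure Appl. Math. 54 (2001).

\bibitem[GMWZ1]{GMWZ1} O. Gu\`es, G. M\'etivier, M. Williams and K. Zumbrun, \emph{Navier--Stokes regularization of multidimensional Euler shocks}, Ann. Sci. \'Ecole Norm. Sup. 39 (2006).

\bibitem[GMWZ2]{GMWZ2} O. Gu\`es, G. M\'etivier, M. Williams and K. Zumbrun, \emph{Existence and stability of noncharacteristic boundary layers for the compressible Navier--Stokes and viscous MHD equations}, Arch. Ration. Mech. Anal. 197 (2010).

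\bibitem[HH]{HH} L. He and F. Huang, \emph{Nonlinear stability of large amplitude viscous shock wave for general viscous gas}, arXiv:1910.08939.

\bibitem[Hum]{Hum} J. Humpherys, \emph{Spectral stability for strong ideal-gas shock layers}, arXiv:2610.22660.

\bibitem[HLyZ]{HLyZ} J. Humpherys, G. Lyng and K. Zumbrun, \emph{Spectral stability of ideal-gas shock layers}, Arch. Ration. Mech. Anal. 194 (2009).

\bibitem[HuZ]{HuZ} J. Humpherys and K. Zumbrun, \emph{Spectral stability of small-amplitude shock profiles for dissipative symmetric hyperbolic--parabolic systems}, Z. Angew. Math. Phys. 53 (2002).

\bibitem[KMOV]{KMOV} M.-J. Kang, J. Meng, H. Oh and A. Vasseur, \emph{Weak-BV stability of inflow and outflow problems for the isentropic Euler system}, arXiv:2610.03236.

\bibitem[KV]{KV} M.-J. Kang and A. Vasseur, \emph{Contraction property for large perturbations of shocks of the barotropic Navier--Stokes system}, J. Eur. Math. Soc. 23 (2021).

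\bibitem[Ka]{Ka} S. Kawashima, \emph{Systems of a hyperbolic--parabolic composite type, with applications to the equations of magnetohydrodynamics}, thesis, Kyoto University (1983).

\bibitem[LY]{LY} T.-T. Li and W.-C. Yu, \emph{Boundary value problems for quasilinear hyperbolic systems}, Duke Univ. Math. Series V (1985).

\bibitem[LiuYu]{LiuYu} T.-P. Liu and S.-H. Yu, \emph{Propagation of a stationary shock layer in the presence of a boundary}, Arch. Ration. Mech. Anal. 139 (1997).

\bibitem[MaZ]{MaZ} C. Mascia and K. Zumbrun, \emph{Pointwise Green function bounds for shock profiles of systems with real viscosity}, Arch. Ration. Mech. Anal. 169 (2003).

\bibitem[MV]{MV} J. Meng and A. Vasseur, \emph{Weak-BV stability and inviscid limits for barotropic flows with outflow boundary conditions}, arXiv:2610.07574.

\bibitem[MZ]{MZ} G. M\'etivier and K. Zumbrun, \emph{Large viscous boundary layers for noncharacteristic nonlinear hyperbolic problems}, Mem. Amer. Math. Soc. 175 (2005).

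\bibitem[R1]{R1} F. Rousset, \emph{Viscous approximation of strong shocks of systems of conservation laws}, SIAM J. Math. Anal. 35 (2003).

\bibitem[R2]{R2} F. Rousset, \emph{Characteristic boundary layers in real vanishing viscosity limits}, J. Differential Equations 210 (2005).

\bibitem[SZ]{SZ} D. Serre and K. Zumbrun, \emph{Boundary layer stability in real vanishing viscosity limit}, Comm. Math. Phys. 221 (2001).

\bibitem[VY]{VY} A. Vasseur and L. Yao, \emph{Nonlinear stability of viscous shock wave to one-dimensional compressible isentropic Navier--Stokes equations with density dependent viscous coefficient}, Commun. Math. Sci. 14 (2016).

\bibitem[Z]{Z} K. Zumbrun, \emph{Stability of noncharacteristic boundary layers in the standing-shock limit}, arXiv:0809.2584.

\end{thebibliography}
\end{document}
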